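\documentclass[a4paper,10pt,DIV=13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem,hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hal}{\frac12}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\La}{\Lambda}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Qq}{\mathrm{Q}}
\newcommand{\Pstat}{\mathcal{P}_{\mathrm{stat}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Fb}{\mathcal{F}_\beta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\M}{\mathsf{M}}
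\newcommand{\f}{\mathsf{f}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\sineb}{\mathrm{Sine}_\beta}
\DeclareMathOperator{\dive}{div}

\title{\LARGE A short proof of the DLR variational principle\\ for the one-dimensional log-gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chabredier and Lebl\'e proved that a stationary solution of the Dobrushin--Lanford--Ruelle (DLR) equations for the one-dimensional log-gas minimizes the free energy, provided that its number variance at scale $s$ is $O(\log^2 s)$. We give a short proof, which only requires the number variance to be integrable at infinity against $s^{-2}\,\dd s$. This condition is also necessary.

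We write the energy as a sum of non-negative terms, and test the DLR kernel against an arbitrary competitor. No partition function asymptotics, screening or large deviations are needed.
\end{abstract}

\section{Introduction}

\subsection{The one-dimensional log-gas}
The one-dimensional log-gas is a system of unit charges on the line, with pair potential $-\log|x-y|$, at inverse temperature $\beta>0$. Its bulk limit is the $\sineb$ process of Valk\'o and Vir\'ag~\cite{VV09}. This process has two descriptions in the language of statistical physics: it solves the canonical DLR equations~\cite{DHLM21}, and it is the unique minimizer of a free energy~\cite{LS17,EHL21}.

The main theorem of Chabredier and Lebl\'e~\cite{CL26} leads from the first description to the second, and is the central step in their Gibbsian proof of the existence of $\sineb$. Our purpose is to prove this theorem by a short, direct argument.

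\paragraph{Notation.} For a locally finite point configuration $\X$ on $\R$, let $\nu_\X:=\X-\Leb$, so that $\nu_\X(I)$ is the \emph{discrepancy} in the interval $I$. The restriction of a measure $\mu$ to a set $A$ is written $\mu_A$. Sums over points are taken with multiplicity. For a bounded interval $\La$, we denote by $\Conf(\La,n)$ the set of configurations of $n$ points in $\La$, by $\Bin_{\La,n}$ the law of $n$ independent uniform points in $\La$, and by $\Poi_\La$ the Poisson process of intensity one in $\La$.

Let $\Pstat$ be the set of stationary point processes of intensity one. For $\Pp\in\Pstat$, we write $\Pp_\La$ for the law of $\X_\La$. The number variance $\sigma_\Pp^2$ and the two-point correlation measure $\alpha_\Pp$ are defined by
\[
\sigma_\Pp^2(s):=\E_\Pp\big[\nu_\X([0,s])^2\big],\qquad
\int u\,\dd\alpha_\Pp:=\E_\Pp\Big[\sum_{x\in\X_{[0,1]}}\ \sum_{y\in\X-\delta_x}u(y-x)\Big].
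\]

\subsection{DLR equations}
We use the formulation of~\cite[Definition 3.6]{CL26}. Let $\La$ be a bounded interval, $\X$ a configuration, and $\Y\in\Conf(\La,\X(\La))$. The self-energy and the truncated move function are
\begin{align*}
F_\La(\Y)&:=\hal\iint_{\La^2,\ x\neq y}-\log|x-y|\,\dd\nu_\Y(x)\,\dd\nu_\Y(y),\\
\M^T_\La(\Y,\X)&:=\iint_{\La\times([-T,T]\setminus\La)}-\log|x-y|\,\dd(\Y-\X_\La)(x)\,\dd\nu_\X(y).
\end{align*}
A point process $\Pp$ \emph{solves the DLR equations} if two conditions hold for each $\La$. First, for $\Pp$-a.e.\ $\X$, the limit $\M_\La(\Y,\X):=\lim_{T\to\infty}\M^T_\La(\Y,\X)$ exists for all such $\Y$. Second, $\Pp$ is invariant when $\X_\La$ is replaced by a sample of the probability measure
\begin{equation}
\label{DLR}\tag{DLR}
\K_\La(\X,\dd\Y)\propto e^{-\beta(F_\La(\Y)+\M_\La(\Y,\X))}\,\Bin_{\La,\X(\La)}(\dd\Y).
\end{equation}

\subsection{The free energy functional}
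The free energy of~\cite{LS17} is defined on $\Pstat$ by
\[
\Fb(\Pp):=\beta\W(\Pp)+\Ee(\Pp),\qquad \Ee(\Pp):=\lim_{N\to\infty}\frac1N\Ent\big(\Pp_{[0,N]}\,|\,\Poi_{[0,N]}\big),
\]
where $\Ent$ is the relative entropy and $\W$ is the renormalized electric energy~\cite{SS15,PS17}. We recall its definition from~\cite[Section 2.1]{EHL21}, with the factor $\hal$ used in~\cite{CL26}.

View $\R$ as the horizontal axis of $\R^2$. Let $\delta^{(r)}$ be the uniform probability measure on the circle $\{|z|=r\}$, and let $\f_r(z):=(\log\frac r{|z|})_+$, so that $-\Delta\f_r=2\pi(\delta_0-\delta^{(r)})$. Fix $p\in(1,2)$. A field $E\in L^p_{\mathrm{loc}}(\R^2,\R^2)$ is \emph{compatible} with $\X$ if $-\dive E=2\pi\nu_\X$, and its truncation is $E_\eta:=E-\nabla\f_\eta*\X$. Then
\begin{equation}
\label{def:W}
\En_\eta(E):=\limsup_{R\to\infty}\frac1{4\pi R}\int_{[-R,R]\times\R}|E_\eta|^2,\qquad
\W(\Pp):=\hal\,\E_\Pp\Big[\inf_E\ \lim_{\eta\to0}\big(\En_\eta(E)+\log\eta\big)\Big],
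\end{equation}
where the infimum runs over the fields compatible with $\X$. We take two basic facts from the literature.
\begin{itemize}
\item The definition makes sense: the limit in $\eta$ exists, and the infimum is a measurable function of $\X$ which is bounded below~\cite{PS17,LS17}.
\item If $\W(\Pp)<\infty$, then $\sigma_\Pp^2(s)=O(s)$ as $s\to\infty$~\cite[Lemma 3.2]{LS17}.
\end{itemize}

\subsection{Main statements}
\begin{theorem}[DLR variational principle]
\label{theo:main}
Let $\beta>0$, and let $\Pp\in\Pstat$ be a solution of the DLR equations such that
\begin{equation}
\label{hyp}
\int_1^\infty\frac{\sigma_\Pp^2(s)}{s^2}\,\dd s<\infty.
\end{equation}
Then $\Pp$ minimizes $\Fb$ on $\Pstat$.
\end{theorem}
A stationary process is called \emph{good} in~\cite{CL26} if $\E_\Pp[\nu_\X([0,s])^2]\leq C\log^2(2+s)$ for $s\geq1$. Such a process has intensity one and satisfies~\eqref{hyp}. Hence Theorem~\ref{theo:main} contains~\cite[Theorem 1.3]{CL26}.

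The proof goes through an explicit formula for the energy. Consider the short-range potential
\[
\varphi(t):=\int_0^1\frac{(s-|t|)_+}{s^2}\,\dd s=\big(-\log|t|-1+|t|\big)\mathbf 1_{|t|\leq1}.
\]
It is non-negative, with $\int_\R\varphi=1$ and $\varphi(0)=+\infty$.

\begin{proposition}[Energy and number variance]
\label{prop:formula}
For every $\Pp\in\Pstat$, we have $\W(\Pp)=\V(\Pp)-1$, where
\[
\V(\Pp):=\hal\int\varphi\,\dd\alpha_\Pp+\hal\int_1^\infty\frac{\sigma^2_\Pp(s)}{s^2}\,\dd s\ \in[0,+\infty].
\]
\end{proposition}

\paragraph{Comments.}
\begin{enumerate}
\item Condition~\eqref{hyp} cannot be weakened. If it fails, then $\Fb(\Pp)=+\infty$ by Proposition~\ref{prop:formula}.
\item Since $\sineb$ is the only minimizer of $\Fb$~\cite{EHL21}, it follows that it is the only stationary DLR solution of finite energy. This is a theorem of Assiotis~\cite{Ass26}.
\item To deduce the convergence of the Gaussian $\beta$-ensembles, one also needs to know that their limit points exist and are good stationary DLR solutions~\cite[Theorems 1.1 and 1.2]{CL26}. We neither use nor reprove these two results.
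\end{enumerate}

\subsection{Related works}
For summable interactions, the variational principle goes back to Lanford and Ruelle~\cite{LR69}, see also~\cite[Chapter 15]{Geo11}. It rests on the optimality of the Gibbs kernels and on the smallness of boundary terms, and we keep this scheme. For the one-dimensional log-gas, the question was raised in~\cite{DHLM21}, and we know of two answers.

The proof of~\cite{CL26} compares $\Pp$ with a grand-canonical gas in a box, whose number of points is penalized. It requires a dilation formula for non-neutral systems, exponential moments of their electric energy, and the asymptotics of their partition functions. The link with $\Fb$ comes from two external results, both based on screening: the thermodynamic limit of~\cite[Corollary 1.1]{LS17} and the energy comparison of~\cite[Proposition 5.1]{Leb16}.

Assiotis~\cite{Ass26} compares $\Pp$ with a circular $\beta$-ensemble, and identifies $\Pp$ with $\sineb$ by a transport inequality for the gaps and by Palm inversion. Minimality then follows indirectly, from~\cite[Corollary 1.2]{LS17}.

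Both routes thus rely on the large deviation principle of~\cite{LS17}. We avoid it by comparing $\Pp$ directly with an arbitrary stationary process, so that neither a reference gas nor the value of $\inf\Fb$ enters the proof. Two ideas that we use are already present in~\cite{Ass26,CL26}: to compare configurations having the same number of points in a box, and to control the boundary interaction by discrepancies. A variational principle for the two-dimensional log-gas is obtained in~\cite{BL26}; we have not compared our method with the one used there.

The decomposition of a potential into tent functions is the one-dimensional case of a device of Fefferman and de la Llave~\cite{FdlL86}, see also~\cite{HS02}. Energies expressed through two-point functions appear in~\cite{BS13,Leb16}, and~\cite{Leb16} identifies $\W$ with the lower semi-continuous regularization of such an expression. In dimension two, Huesmann and Lebl\'e~\cite{HL24} characterize finiteness of the regularized energy by a condition analogous to~\eqref{hyp}, using the spectral construction of stationary fields of Sodin, Wennman and Yakir~\cite{SWY23}. Our proof of Proposition~\ref{prop:formula} follows this spectral approach.

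\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:H} rewrites the DLR kernels with a non-negative Hamiltonian.
\item Section~\ref{sec:VP} shows that $\Pp$ minimizes $\beta\V+\Ee$, and deduces Theorem~\ref{theo:main}.
\item Appendix~\ref{sec:formula} proves Proposition~\ref{prop:formula}, by a Fourier computation which does not involve the DLR equations.
\end{itemize}

\section{The DLR kernels in terms of discrepancies}
\label{sec:H}

\subsection{Number variance}
If $\Pp\in\Pstat$ satisfies~\eqref{hyp}, then
\begin{equation}
\label{eq:sigma}
\int_0^\infty\frac{\sigma_\Pp^2(s)}{(1+s)^2}\,\dd s<\infty\qquad\text{and}\qquad\sigma^2_\Pp(N)=o(N)\quad\text{as }N\to\infty.
\end{equation}
Indeed, $\sigma_\Pp$ is locally bounded because $\X([0,s])$ is non-decreasing in $s$, which gives the first statement. For the second, average the inequality $\sigma^2_\Pp(N)\leq2\sigma^2_\Pp(s)+2\sigma^2_\Pp(N-s)$ over $s\in[\frac N3,\frac{2N}3]$ to get $\sigma_\Pp^2(N)\leq12N\int_{N/3}^\infty\sigma_\Pp^2(s)s^{-2}\,\dd s$.

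\subsection{A non-negative Hamiltonian}
From now on, $\La:=[0,N]$ with $N\geq1$. Moving points inside $\La$ does not change the discrepancy of an interval, unless this interval has an endpoint in $\La$. This suggests defining, for a signed measure $\mu$, the seminorm
\[
\|\mu\|_\La^2:=\iint_{D_\La}\frac{\mu([a,b])^2}{(b-a)^2}\,\dd a\,\dd b,\qquad D_\La:=\big\{(a,b):\ b-a>1,\ \{a,b\}\cap\La\neq\emptyset\big\}.
\]
It is a portion of the $H^{1/2}$ seminorm of a primitive of $\mu$. For each $s>1$,
\begin{equation}
\label{eq:2N}
\Leb\big(\{a:(a,a+s)\in D_\La\}\big)\leq2N,
\end{equation}
so $\|\mu\|_\La$ is finite when $\mu$ is a finite signed measure. Let $\Sh_\La(\X)$ be the sum of $\varphi(x-y)$ over the unordered pairs of points of $\X$ with at least one point in $\La$, and set
\[
\HH_\La(\X):=\Sh_\La(\X)+\hal\|\nu_\X\|_\La^2\ \geq0.
\]

\begin{lemma}
\label{lem:H}
Let $\Pp$ be as in Theorem~\ref{theo:main}. For $\Pp$-a.e.\ $\X$,
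\[
\K_\La(\X,\dd\Y)\propto e^{-\beta\HH_\La(\Y+\X_{\La^c})}\,\Bin_{\La,\X(\La)}(\dd\Y).
\]
\end{lemma}
\begin{proof}
Let $\Y$ range over the elements of $\Conf(\La,\X(\La))$ without multiple points. We write $\equiv$ for equality up to a finite term independent of $\Y$; this relation is preserved under finite pointwise limits. For $T\geq N+1$, let $\mu_T$ be the restriction of $\nu_{\Y+\X_{\La^c}}$ to $[-T,T]$. Expanding the square gives
\[
F_\La(\Y)+\M^T_\La(\Y,\X)\equiv\hal\iint_{x\neq y}-\log|x-y|\,\dd\mu_T(x)\,\dd\mu_T(y).
\]
Take $L\geq2T$ and insert the elementary identity
\[
-\log|t|=\varphi(t)+\int_1^L\frac{(s-|t|)_+}{s^2}\,\dd s+(1-\log L)-\frac{|t|}L,\qquad0<|t|\leq L.
\]
Neither $\mu_T(\R)$ nor the mass of the diagonal under $\mu_T\otimes\mu_T$ depends on $\Y$. The terms therefore contribute as follows.
\begin{itemize}
\item The contribution of $\varphi$ is $\equiv\Sh_\La(\Y+\X_{\La^c})$, since each point of $\Y$ has interaction $-\int\varphi=-1$ with the background.
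\item We have $\iint(s-|x-y|)_+\,\dd\mu_T(x)\,\dd\mu_T(y)=\int\mu_T([a,a+s])^2\,\dd a$, and the last integrand does not depend on $\Y$ when $(a,a+s)\notin D_\La$. So the contribution of the second term is
\[
\equiv\hal\iint_{D_\La\cap\{b-a<L\}}\frac{\mu_T([a,b])^2}{(b-a)^2}\,\dd a\,\dd b.
\]
\item The contribution of the constant is $\equiv0$, and that of the last term tends to $0$ as $L\to\infty$.
\end{itemize}
Letting $L\to\infty$, we obtain
\begin{equation}
\label{eq:HT}
F_\La(\Y)+\M^T_\La(\Y,\X)\equiv\Sh_\La(\Y+\X_{\La^c})+\hal\|\mu_T\|_\La^2.
\end{equation}
The remainder $\nu_{\Y+\X_{\La^c}}-\mu_T=(\nu_\X)_{[-T,T]^c}$ does not depend on $\Y$. By~\eqref{eq:sigma} and dominated convergence,
\[
\E_\Pp\big\|(\nu_\X)_{[-T,T]^c}\big\|_\La^2\leq2N\int_0^\infty\frac{\sigma_\Pp^2(y)}{(y+T-N)^2}\,\dd y\xrightarrow[T\to\infty]{}0.
\]
Along a suitable sequence $T\to\infty$, we thus have, almost surely, $\|\mu_T\|_\La\to\|\nu_{\Y+\X_{\La^c}}\|_\La<\infty$ for all $\Y$. Passing to the limit in~\eqref{eq:HT} gives $F_\La(\Y)+\M_\La(\Y,\X)\equiv\HH_\La(\Y+\X_{\La^c})$.
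\end{proof}

\section{The DLR variational principle}
\label{sec:VP}
Let $\Pp$ be as in Theorem~\ref{theo:main}, and let $\Qq\in\Pstat$ satisfy $\V(\Qq)<\infty$. Then~\eqref{eq:sigma} holds for both $\Pp$ and $\Qq$.

\subsubsection*{Strategy of the proof}
Given the exterior and the number of points, the DLR kernel minimizes the free energy in $\La$. We test this property against a sample of $\Qq$. That sample has the wrong number of points, but only by $o(\sqrt N)$, and we correct it by adding or deleting points at random. The correction costs no entropy, and it costs $o(N)$ in energy.

\subsection{The competitor}
Let $\X$ and $\Z$ be independent, with laws $\Pp$ and $\Qq$, and put $n:=\X(\La)$ and $m:=\Z(\La)$. List the points of $\Z_\La$ in uniformly random order, and continue the list with an infinite sequence of independent uniform points of $\La$. \emph{Let $\Y$ be the configuration formed by the first $n$ points of the list}, and let $\pi_n$ be its law given $\X$, which only depends on $n$.

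For fixed $n$, this procedure is a Markov kernel that sends $\Qq_\La$ to $\pi_n$. It sends $\Poi_\La$ to $\Bin_{\La,n}$, because a Poisson input produces a list of independent uniform points. A Markov kernel does not increase relative entropy, so
\begin{equation}
\label{eq:entropy}
\Ent(\pi_n\,|\,\Bin_{\La,n})\leq\Ent(\Qq_\La\,|\,\Poi_\La)\qquad\text{for every }n\geq0.
\end{equation}
The corresponding bound on the energy is proven in Section~\ref{sec:energy}.
\begin{proposition}
\label{prop:energy}
As $N\to\infty$, we have $\E\big[\HH_\La(\Y+\X_{\La^c})\big]\leq N\V(\Qq)+o(N)$.
\end{proposition}

\subsection{Proof of the variational principle}
By Lemma~\ref{lem:H}, for $\Pp$-a.e.\ $\X$, the functional
\[
\pi\mapsto\beta\int\HH_\La(\,\cdot+\X_{\La^c})\,\dd\pi+\Ent(\pi\,|\,\Bin_{\La,n}),
\]
defined on probability measures on $\Conf(\La,n)$, differs from $\Ent(\pi\,|\,\K_\La(\X,\cdot))$ by a constant. Its value at $\K_\La(\X,\cdot)$ is thus at most its value at $\pi_n$. All the terms are non-negative, so we may average over $\X$. Using the DLR equations on the left, and~\eqref{eq:entropy} and Proposition~\ref{prop:energy} on the right, we get
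\begin{equation}
\label{eq:compare}
\beta\,\E_\Pp[\HH_\La(\X)]+\E_\Pp\big[\Ent(\K_\La(\X,\cdot)\,|\,\Bin_{\La,n})\big]\leq\beta N\V(\Qq)+\Ent(\Qq_\La\,|\,\Poi_\La)+o(N).
\end{equation}

\paragraph{The energy term.} Since $\varphi\geq0$, every configuration satisfies
\begin{equation}
\label{eq:sandwich}
\Sh_\La(\X_\La)\leq\hal\sum_{x\in\X_\La}\ \sum_{y\in\X-\delta_x}\varphi(y-x)\leq\Sh_\La(\X),
\end{equation}
and the middle term has expectation $\frac N2\int\varphi\,\dd\alpha_\Pp$. In $\|\nu_\X\|_\La^2$, keep only the intervals with $a\in\La$. By stationarity, this gives $\E_\Pp[\HH_\La(\X)]\geq N\V(\Pp)$.

\paragraph{The entropy term.} By the DLR equations, $\Pp_\La$ is the average of the measures $\K_\La(\X,\cdot)$. On $\Conf(\La,n)$, we have $\Poi_\La=e^{-N}\frac{N^n}{n!}\Bin_{\La,n}$. Hence, by convexity,
\[
\Ent(\Pp_\La\,|\,\Poi_\La)\leq\E_\Pp\big[\Ent(\K_\La(\X,\cdot)\,|\,\Bin_{\La,n})\big]+\E_\Pp\Big[\log\frac{e^Nn!}{N^n}\Big].
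\]
As in~\cite{CL26}, the inequalities $n!\leq e(n+1)(n/e)^n$ and $\log u\leq u-1$ bound the last logarithm by $\frac{(n-N)^2}N+1+\log(n+1)$. Its expectation is at most $\sigma_\Pp^2(N)/N+1+\log(N+1)=o(N)$.

\paragraph{Conclusion.} Insert these two bounds in~\eqref{eq:compare}, divide by $N$, and let $N\to\infty$:
\[
\beta\V(\Pp)+\Ee(\Pp)\leq\beta\V(\Qq)+\Ee(\Qq).
\]
This also holds, trivially, if $\V(\Qq)=+\infty$. By Proposition~\ref{prop:formula}, $\Fb(\Pp)\leq\Fb(\Qq)$ for all $\Qq\in\Pstat$, which proves Theorem~\ref{theo:main}.\qed

\subsection{Energy of the competitor: proof of Proposition~\ref{prop:energy}}
\label{sec:energy}
Let $k:=|n-m|$ be the number of added or deleted points. By~\eqref{eq:sigma}, $\E[k^2]=\sigma^2_\Pp(N)+\sigma^2_\Qq(N)=o(N)$.

\subsubsection*{The short-range part}
Deleting points can only decrease $\Sh_\La$, so there are three kinds of pairs to consider.
\begin{itemize}
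\item Pairs of points of $\Z_\La$. By~\eqref{eq:sandwich}, their mean contribution is at most $\frac N2\int\varphi\,\dd\alpha_\Qq$.
\item Pairs made of a point of $\Z_\La$ and a point of $\X_{\La^c}$. The two processes are independent with intensity one, so the mean contribution is at most $\iint_{\La\times\La^c}\varphi(x-y)\,\dd x\,\dd y\leq2$.
\item Pairs containing an added point. A uniform point of $\La$ has mean interaction at most $\frac1N$ with any given point. Only the points in $[-1,N+1]$ matter, and there are $\X([-1,N+1])$ of them. The mean contribution is at most $\frac1N\E[k\,\X([-1,N+1])]$, which is $o(\sqrt N)$ by the Cauchy--Schwarz inequality.
\end{itemize}
Therefore
\begin{equation}
\label{eq:short}
\E\big[\Sh_\La(\Y+\X_{\La^c})\big]\leq\frac N2\int\varphi\,\dd\alpha_\Qq+o(N).
\end{equation}

\subsubsection*{The long-range part}
Given $(\X,\Z)$, each point of $\Z_\La$ is kept with probability $\theta:=\min(1,n/m)$, with $\theta:=1$ if $m=0$. The conditional mean of $\Y$ is thus $\overline\Y=\theta\Z_\La+\frac{n-\theta m}N\Leb_\La$. Setting $d:=(n-N)-\theta(m-N)$, we have
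\begin{equation}
\label{eq:split}
\nu_{\Y+\X_{\La^c}}=\theta\,(\nu_\Z)_\La+(\nu_\X)_{\La^c}+\frac dN\Leb_\La+(\Y-\overline\Y).
\end{equation}
We estimate $\E\|\cdot\|_\La^2$ for each term.

\paragraph{The first two terms.} Recall that $\theta\leq1$. The intervals contained in $\La$ contribute at most $N\int_1^\infty\sigma_\Qq^2(s)s^{-2}\,\dd s$ to the first term, and nothing to the second. Any other interval of $D_\La$ crosses one of the two endpoints of $\La$, with a length $x\in[0,N]$ inside and a length $y$ outside. Since $x+y>1$, its weight $(x+y)^{-2}$ is at most $4(1+x+y)^{-2}$. The total contribution of these intervals to the two terms is at most
\[
8\int_0^N\!\!\int_0^\infty\frac{\sigma_\Qq^2(x)+\sigma_\Pp^2(y)}{(1+x+y)^2}\,\dd y\,\dd x\leq8\int_0^\infty\frac{\sigma_\Qq^2(s)+\sigma_\Pp^2(s)}{(1+s)^2}\,\big(1+\min(s,N)\big)\,\dd s.
\]
This is $o(N)$, by~\eqref{eq:sigma} and dominated convergence.

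\paragraph{The third term.} We have $\E[d^2]\leq2\sigma_\Pp^2(N)+2\sigma_\Qq^2(N)$. By~\eqref{eq:2N},
\[
\E\Big\|\frac dN\Leb_\La\Big\|_\La^2\leq\E[d^2]\cdot2N\int_0^\infty\frac{\min(1,s/N)^2}{s^2}\,\dd s=4\,\E[d^2]=o(N).
\]

\paragraph{The fourth term.} Condition on $(\X,\Z)$, with $k\geq1$, and let $\lambda$ be the law of one of the $k$ added or deleted points. The number of these points in $[a,b]$ is binomial or hypergeometric, so the conditional variance of $\Y([a,b])$ is at most $k\lambda([a,b])$. We have $\lambda([a,a+s])\leq1$ and $\int\lambda([a,a+s])\,\dd a=s$. Together with~\eqref{eq:2N}, this gives
\[
\E\|\Y-\overline\Y\|_\La^2\leq\E[k]\int_1^\infty\frac{\min(s,2N)}{s^2}\,\dd s=\E[k]\,\big(1+\log(2N)\big)=o(N).
\]

\paragraph{Conclusion.} The triangle inequality for $(\E\|\cdot\|_\La^2)^{1/2}$, applied to~\eqref{eq:split}, yields
\[
\E\|\nu_{\Y+\X_{\La^c}}\|_\La^2\leq N\int_1^\infty\frac{\sigma^2_\Qq(s)}{s^2}\,\dd s+o(N).
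\]
Adding half of this to~\eqref{eq:short} proves Proposition~\ref{prop:energy}.\qed

\appendix
\section{The electric energy: proof of Proposition~\ref{prop:formula}}
\label{sec:formula}
We may assume that $\W(\Pp)$ or $\V(\Pp)$ is finite. In both cases $\sigma_\Pp^2(s)=O(s)$, by~\cite[Lemma 3.2]{LS17} or by~\eqref{eq:sigma}. Hence almost every ergodic component of $\Pp$ has intensity one and locally finite second moments. Both $\W$ and $\V$ are expectations of functions bounded below, so it is enough to treat one component. We thus assume that $\Pp$ is \emph{ergodic}, with $\E_\Pp[\X([0,1])^2]<\infty$, and we write $\nu:=\nu_\X$.

\subsection{The spectral measure}
We use the convention $\hat u(\xi)=\int u(z)e^{-2\pi i\xi\cdot z}\,\dd z$. The covariance measure $\Cov:=\delta_0+\alpha_\Pp-\Leb$ is translation-bounded. Its Fourier transform is a positive translation-bounded measure $\Gamma$, the Bartlett spectrum, and
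\begin{equation}
\label{eq:bartlett}
\E_\Pp\Big|\int u\,\dd\nu\Big|^2=\int|\hat u|^2\,\dd\Gamma
\end{equation}
for every bounded measurable $u$ with compact support, see~\cite[Proposition 8.2.I]{DVJ03}.

Let $J_r$ be the Fourier transform of $\delta^{(r)}$. It is real, and the standard bound on the Bessel function gives $J_r(\xi)^2\leq\min(1,\frac1{r|\xi|})$. For $\xi=(\xi_1,\xi_2)\in\R^2$ and $\eta\in(0,1)$, set
\[
\Sigma(\dd\xi):=\frac{\Gamma(\dd\xi_1)\,\dd\xi_2}{2\pi|\xi|^2},\qquad e_\eta:=\int J_\eta^2\,\dd\Sigma\ \in[0,+\infty].
\]
For a random field $A$ which is stationary under horizontal translations, let $[A]:=\frac1{2\pi}\E_\Pp\int_{[0,1]\times\R}|A|^2$. Let $K$ be a Lipschitz function on $\R^2$ with compact support. Applying~\eqref{eq:bartlett} on each horizontal line, and then Plancherel's identity in the vertical variable, we get
\begin{equation}
\label{eq:plancherel}
[\nabla K*\nu]=\int|\kappa|^2\,\dd\Sigma,\qquad\text{where }\kappa:=2\pi|\xi|^2\hat K\text{ is the Fourier transform of }-\tfrac1{2\pi}\Delta K.
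\end{equation}
We first compute $e_\eta$, and then show that it is the least value of $\En_\eta$, up to $O(\eta)$.

\subsection{Renormalization}
We claim that
\begin{equation}
\label{eq:limit}
\lim_{\eta\to0}\,(e_\eta+\log\eta)=2\V(\Pp)-2.
\end{equation}
The measure $\delta^{(\eta)}*\delta^{(\eta)}$ is the average of $\delta^{(r)}$ over $r=\eta|1+e^{i\vartheta}|$, with $\vartheta$ uniform in $[0,2\pi]$. Let $\psi_\eta$ be the corresponding average of $\f_r$, so that $\hat\psi_\eta=(1-J_\eta^2)/(2\pi|\xi|^2)$. By Fourier inversion in the vertical variable, the restriction of $\psi_\eta$ to $\R$ has Fourier transform
\[
\int\hat\psi_\eta(\xi)\,\dd\xi_2=\frac1{2|\xi_1|}-q_\eta(\xi_1),\qquad q_\eta(\xi_1):=\int\frac{J_\eta(\xi)^2}{2\pi|\xi|^2}\,\dd\xi_2,
\]
for $\xi_1\neq0$. On the other hand, the tent $(s-|t|)_+$ has Fourier transform $|\widehat{\mathbf 1_{[0,s]}}(\xi_1)|^2=\frac{\sin^2(\pi s\xi_1)}{(\pi\xi_1)^2}$, whose integral against $s^{-2}\,\dd s$ on $(0,\infty)$ is $\frac1{2|\xi_1|}$. Hence
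\[
\hat\varphi(\xi_1)=\frac1{2|\xi_1|}-q(\xi_1),\qquad q(\xi_1):=\int_1^\infty|\widehat{\mathbf 1_{[0,s]}}(\xi_1)|^2\,\frac{\dd s}{s^2}.
\]
Let $\varphi_\eta:=\varphi-\psi_\eta$ on $\R$. We have shown that $q_\eta=q+\hat\varphi_\eta$; this also holds at $0$, where both sides are infinite. As $\log|1+e^{i\vartheta}|$ has mean zero, $\varphi_\eta$ extends to a continuous function with compact support, with $\varphi_\eta(0)=-1-\log\eta$.

Integrate the identity $q_\eta=q+\hat\varphi_\eta$ against $e^{-\varepsilon\xi_1^2}\,\Gamma(\dd\xi_1)$, and let $\varepsilon\to0$. The terms with $q_\eta$ and $q$ converge monotonically, and the latter is computed by~\eqref{eq:bartlett}. The last term is the integral against $\Cov$ of a Gaussian mollification of $\varphi_\eta$, so it tends to $\int\varphi_\eta\,\dd\Cov$. We obtain
\begin{equation}
\label{eq:eeta}
e_\eta=\int_1^\infty\frac{\sigma_\Pp^2(s)}{s^2}\,\dd s+(-1-\log\eta)+\int\varphi_\eta\,\dd\alpha_\Pp-\int_\R\varphi_\eta.
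\end{equation}
As $\eta$ decreases to $0$, $\varphi_\eta$ increases to $\varphi$ at every point. Monotone convergence gives~\eqref{eq:limit}.

\subsection{Lower bound for all compatible fields}
We show that, for fixed $\eta$, almost surely,
\begin{equation}
\label{eq:lower}
\En_\eta(E)\geq e_\eta\qquad\text{for every field $E$ compatible with $\X$.}
\end{equation}
Let $K\in C_c^\infty(\R^2)$ be real and even, and let $U:=K*\nu$. Let $\chi_R\in C_c^\infty((-R,R),[0,1])$ be equal to $1$ on $[-R+1,R-1]$, with $|\chi_R'|\leq2$, and put $\Phi(x,y):=\chi_R(x)U(x,y)$. We have $|E_\eta|^2\geq2E_\eta\cdot\nabla\Phi-|\nabla\Phi|^2$ and $-\dive E_\eta=2\pi(\delta^{(\eta)}*\X-\Leb)$, hence
\[
\frac1{2\pi}\int_{[-R,R]\times\R}|E_\eta|^2\geq2\int\Phi\,\dd\big(\delta^{(\eta)}*\X-\Leb\big)-\frac1{2\pi}\int|\nabla\Phi|^2.
\]
The right-hand side does not depend on $E$. Up to boundary terms which are bounded in $L^1(\Pp)$, it equals
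\[
2\sum_{x\in\X_{[-R,R]}}(\delta^{(\eta)}*U)(x,0)-2\int_{-R}^RU(x,0)\,\dd x-\frac1{2\pi}\int_{[-R,R]\times\R}|\nabla U|^2.
\]
Divide by $2R$, and recall that $U$ is centered. By the ergodic theorem, the quotient converges in $L^1(\Pp)$, hence almost surely along a subsequence, to
\[
2\int(\delta^{(\eta)}*K)(t,0)\,\Cov(\dd t)-[\nabla K*\nu]=\int\big(2J_\eta\kappa-\kappa^2\big)\,\dd\Sigma,
\]
with $\kappa$ as in~\eqref{eq:plancherel}. Almost surely, this number is thus a lower bound for $\En_\eta(E)$, for all compatible $E$.

This number is continuous in $K$ for the Schwartz topology, because $\Gamma$ is translation-bounded. Using a countable dense family, we may therefore let $K$ be any real even Schwartz function. Choose $\kappa=\zeta J_\eta$, with $\zeta\in C^\infty_c(\R^2\setminus\{0\},[0,1])$ even. The lower bound becomes $\int(2\zeta-\zeta^2)J_\eta^2\,\dd\Sigma$, and letting $\zeta$ increase to $1$ proves~\eqref{eq:lower}.

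\subsection{An optimal field}
If $\V(\Pp)=+\infty$, then $\W(\Pp)=+\infty$ by~\eqref{eq:limit} and~\eqref{eq:lower}. Assume now that $\V(\Pp)<\infty$. Then $e_\eta<\infty$ by~\eqref{eq:eeta}, and since $J_\eta(0)=1$, the measure $\Sigma$ is finite near the origin. Away from the origin, $|\xi|^{-1}$ is $\Sigma$-integrable, because $\Gamma$ is translation-bounded. By dominated convergence, $J_L\to0$ in $L^2(\Sigma)$ as $L\to\infty$.

For $K=\f_L-\f_\eta$, we have $\kappa=J_\eta-J_L$. By~\eqref{eq:plancherel}, the fields $\nabla(\f_L-\f_\eta)*\nu$ converge as $L\to\infty$, for the norm $[\,\cdot\,]^{1/2}$. Their limit $A_\eta$ is a centered, translation-covariant function of $\X$, with $[A_\eta]=e_\eta$. Define
\[
E:=\nabla\f_\eta*\nu+A_\eta=\lim_{L\to\infty}\nabla\f_L*\nu,
\]
where the limit holds in $L^p_{\mathrm{loc}}$, in probability. In particular, $E$ does not depend on $\eta$.

\paragraph{Compatibility.} We have $-\dive(\nabla\f_L*\nu)=2\pi(\nu-\delta^{(L)}*\nu)$. For $g\in C_c^\infty(\R^2)$, by~\eqref{eq:bartlett} and dominated convergence,
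\[
\E_\Pp\Big|\int g\,\dd(\delta^{(L)}*\nu)\Big|^2=\int\Big|\int J_L\,\hat g\,\dd\xi_2\Big|^2\,\Gamma(\dd\xi_1)\xrightarrow[L\to\infty]{}0.
\]
Taking a countable dense family of test functions, we see that $E$ is almost surely compatible with $\X$.

\paragraph{Energy.} We have $E_\eta=A_\eta-\nabla\f_\eta*\Leb$. The last field is deterministic, bounded by $\pi$, and supported in $\R\times[-\eta,\eta]$. Since $A_\eta$ is centered, the cross term has mean zero, and the ergodic theorem gives, almost surely,
\begin{equation}
\label{eq:upper}
\En_\eta(E)=[E_\eta]\leq e_\eta+\pi\eta.
\end{equation}

\paragraph{Conclusion.} Apply~\eqref{eq:lower} and~\eqref{eq:upper} along a sequence $\eta\to0$. By~\eqref{eq:limit}, the infimum in~\eqref{def:W} is almost surely equal to $2\V(\Pp)-2$. Hence $\W(\Pp)=\V(\Pp)-1$.\qed

\end{document}
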